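\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm2}{Theorem}
\newtheorem{ques2}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Algebraic equivalences on Prym varieties]{Anti-invariant cycles, Brill--Noether loci, and algebraic equivalences on Prym varieties}
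\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polishchuk has conjectured that, modulo algebraic equivalence, all relations among tautological cycles on a very general Jacobian are formal consequences of the triviality of zero-cycles of degree zero. We show that the corresponding statement for Prym varieties is false in infinitely many dimensions. To every factorization $2g+1=(2r+1)(2k+1)$ with $r,k\geq1$ we attach an explicit relation which holds on all Prym varieties of dimension $g$. As an application, the Beauville components of the Abel--Prym curve are algebraically trivial in all positive levels $s\geq(2g-2)/3$. The main step is a support theorem for cycles on a double cover of a symmetric product of a curve: the product of an anti-invariant cycle with a Brill--Noether class is swept out by linear systems from the next Brill--Noether locus.
\end{abstract}

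\maketitle

\section*{Introduction}

We work over $\C$, and all cycles have rational coefficients. We write $\A(V)$ for the quotient of the Chow group $\CH(V)$ by algebraic equivalence. By Beauville \cite{B86}, the class of a curve $X$ on an abelian variety of dimension $g$ is a sum
$$X=X_{(0)}+\cdots+X_{(g-1)},\qquad [t]_*X_{(s)}=t^{s+2}X_{(s)},$$
where $[t]$ is multiplication by $t\in\Z$. The components of \emph{level} $s>0$ are homologically trivial. One would like to know which of them are algebraically trivial and, more generally, which relations they satisfy under the Pontryagin product $*$.

For a curve in its Jacobian there is a conjectural answer. Colombo and van Geemen \cite{CvG} proved that a pencil of degree $d$ kills the components of level $s\geq d-1$, and Herbaut \cite{H} and van der Geer--Kouvidakis \cite{GK} found relations attached to linear series of higher dimension. Beauville \cite{B04} showed that the Pontryagin algebra generated by the components, called the \emph{tautological ring}, is closed under intersection. Polishchuk \cite{P} then observed that intersecting with the theta divisor is given by a differential operator in the components. A Pontryagin monomial vanishes if its Fourier transform has negative dimension or is a zero-cycle of degree zero, and the operator turns these obvious relations into non-obvious ones. They recover the theorem of Colombo and van Geemen for the general curve, and Polishchuk conjectured that a very general Jacobian has no further relations.

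Let now $\pi:\tC\to C$ be a connected \'etale double cover of a smooth projective curve of genus $g+1\geq3$. Let $(P,\xi)$ be its Prym variety, of dimension $g$, and let $X\in\A_1(P)$ be the class of the Abel--Prym curve. Its odd components vanish, and we normalize the even ones by setting
$$y_\lambda:=\tfrac12(2\lambda)!\,X_{(2\lambda-2)}\in\A_1(P),\qquad\lambda\geq1.$$
Fakhruddin \cite{Fa} proved that $y_2\neq0$ on the very general Prym variety of dimension at least $5$. The tautological ring of $P$ was introduced by Arap \cite{Ar}, who showed that it is generated under intersection by the Fourier transforms of the $y_\lambda$. Polishchuk's construction makes sense on $P$. It produces an ideal
$$I_g\subseteq\Q[Y_1,Y_2,\ldots]$$
of Pontryagin relations among the $y_\lambda$; see Definition~\ref{def:I}. The analogue of his conjecture is the following.

\begin{ques2}\label{Q:main}
Is $I_g$ the ideal of all relations among the $y_\lambda$ on a very general Prym variety of dimension~$g$?
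\end{ques2}

We give a negative answer by constructing algebraic equivalences of another kind. They are parametrized by the Brill--Noether loci of the base curve $C$.

\subsection{The relations}
For integers $r,k\geq1$, define
$$R_{r,k}:=\sum_{\substack{\lambda_1+\cdots+\lambda_r=r(k+1)\\ \lambda_i\geq1}}
\frac{N(\lambda_1,\ldots,\lambda_r)}{\lambda_1^2\cdots\lambda_r^2}\;Y_{\lambda_1}\cdots Y_{\lambda_r},$$
where the sum is over ordered tuples and
$$N(\lambda_1,\ldots,\lambda_r):=\dim\Big(\bigotimes_{i=1}^r\Sym^{\lambda_i-1}\big(\C^r\otimes\C^{2\lambda_i}\big)\Big)^{\mathrm{SL}_r}.$$

\begin{thm2}\label{T:rel}
Suppose that the genus $2g+1$ of $\tC$ is equal to $(2r+1)(2k+1)$ with $r,k\geq1$. Then the Pontryagin polynomial $R_{r,k}(y_1,y_2,\ldots)$ vanishes in $\A_r(P)$.
\end{thm2}

The cover $\pi$ is arbitrary. The proof takes place on the \'etale double cover $S$ of a symmetric product $C^{(m)}$ determined by $\pi$, and it rests on a statement about all cycles on $S$, tautological or not. Here is the case that we use.

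\begin{thm2}[see Theorem~\ref{T:support}]\label{T:key}
Let $m,r\geq1$. Put $k=g-m+r$, and suppose that $k\geq0$ and $(r+1)(k+1)\leq g$. If $\gamma\in\CH_{r(k+1)}(S)$ is anti-invariant under the covering involution, then the product of $\gamma$ with the pull-back of the Porteous class of $W^{r-1}_m(C)$ is algebraically trivial.
\end{thm2}

More precisely, this product is rationally equivalent to a combination of differences of the two lifts to $S$ of a $g^r_m$. These lifts correspond to the two \emph{special subvarieties} of $P$ studied by Welters and Beauville \cite{B82}. The closest earlier result is due to Arap \cite{Ar}, who proved that the two special subvarieties are algebraically equivalent when $C$ is general and the Brill--Noether number is positive. What we add is that certain combinations of their differences have tautological classes, and that these classes can be computed.

Two familiar ideas enter the proof of Theorem~\ref{T:key}. The first is that the anti-invariant part vanishes on the double cover of the Jacobian, so that only the special fibres of the Abel--Jacobi map contribute; this underlies Schoen's construction of Hodge cycles \cite{Sc}. The second is the use of alternating sums to exploit the vanishing of exterior powers of a motive, as in Kimura \cite{Ki}. We need it only for projective spaces.

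\subsection{Applications}
In Section~\ref{S:app} we compare Theorem~\ref{T:rel} with the ideal $I_g$ and obtain the answer to Question~\ref{Q:main}.

\begin{thm2}[Theorem~\ref{T:new}]\label{T:incomplete}
Suppose that $g\geq4$ and $g\equiv1\pmod3$, or that $g=12$. Then there is a polynomial outside $I_g$ that vanishes on the classes $y_\lambda$ of every Prym variety of dimension~$g$.
\end{thm2}

We also obtain a theorem of Colombo--van Geemen type. Their bound for an arbitrary curve of genus $2g+1$ is $s\geq g+1$, which says nothing about the components of $X$.

\begin{thm2}[Theorem~\ref{T:van}]\label{T:vanishing}
On every Prym variety of dimension $g$, the component $X_{(s)}$ is algebraically trivial as soon as $3s\geq2g-2$.
\end{thm2}

Thus about $g/3$ classes suffice to generate the tautological ring, in place of the roughly $g/2$ generators of \cite{Ar}. We show in Proposition~\ref{P:pol} that Polishchuk's method gives exactly the range $3s\geq2g$ for even $s>0$; the remaining case is where Theorem~\ref{T:rel} is needed. Together with Fakhruddin's theorem, this determines the tautological ring of the very general Prym variety of dimension at most $7$ (Corollary~\ref{C:low}). We do not know whether Theorem~\ref{T:vanishing} is optimal in large dimension, and our results do not decide Polishchuk's conjecture for Jacobians.

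\section{Preliminaries}

\subsection{Cycles on abelian varieties}\label{ss:ab}
Let $A$ be an abelian variety of dimension $g$. By \cite{B86}, $\CH_r(A)$ is the direct sum of the subspaces $\CH_r(A)_{(s)}$ on which $[t]_*$ acts as $t^{2r+s}$. We call $2r+s$ the \emph{weight}; it is additive under Pontryagin products. The Fourier transform maps $\CH_r(A)_{(s)}$ isomorphically onto the part of codimension $r+s$ and level $s$ of the Chow ring of the dual abelian variety. Both the decomposition and the Fourier transform pass to algebraic equivalence. Since zero-cycles of positive level have degree zero, we get
\begin{equation}\label{E:triv}
\A_r(A)_{(s)}=0\quad\text{if }r+s>g,\ \text{ or if }r+s=g\text{ and }s>0.
\end{equation}

All translations act trivially on $\A(A)$. A translation $\tau$ by an $N$-torsion point acts trivially already on $\CH(A)$, because $[N]\circ\tau=[N]$ and $[N]_*$ is bijective.

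\subsection{Prym varieties and Polishchuk's relations}
Let $\iota$ be the involution of $\tC$. The kernel of the norm map $\Pic^0(\tC)\to\Pic^0(C)$ has two components. The identity component is $P$, and the other one contains the classes $x-\iota x$ for $x\in\tC$; see \cite{Mu}. Fix $x_0\in\tC$ and put
$$\alpha:\tC\to P,\quad x\mapsto(1-\iota)(x-x_0),\qquad X:=\alpha_*[\tC].$$
The maps $\alpha\circ\iota$ and $-\alpha$ differ by a translation, so the odd components of $X$ vanish in $\A(P)$. Hence, for $u\in\Z$,
\begin{equation}\label{E:Xu}
X_u:=[u]_*X=2\sum_{\lambda\geq1}\frac{u^{2\lambda}}{(2\lambda)!}\,y_\lambda .
\end{equation}

We say that a monomial $Y_{\lambda_1}\cdots Y_{\lambda_r}$ has \emph{degree} $r$ and \emph{excess} $\ell=\sum(\lambda_i-1)$. Its value $y_{\lambda_1}*\cdots*y_{\lambda_r}$ lies in $\A_r(P)_{(2\ell)}$. With $\partial_\lambda=\partial/\partial Y_\lambda$, consider the operator
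$$\D:=2g\,\partial_1-2\sum_{\lambda,\mu\geq1}\lambda\mu\,Y_{\lambda+\mu-1}\,\partial_\lambda\partial_\mu .$$
It lowers the degree by one and preserves the excess. The next lemma is the computation of \cite{B04,P}, carried out on $P$.

\begin{lem}\label{L:D}
For every polynomial $f$, we have $\xi\cdot f(y)=(\D f)(y)$ in $\A(P)$.
\end{lem}

\begin{proof}
The principal polarization of $\Pic^0(\tC)$ restricts to $2\xi$, so the pull-back of $\xi$ under $1-\iota:\Pic^0(\tC)\to P$ corresponds to the endomorphism $\frac12(1-\iota)^2=1-\iota$. Therefore the pull-back of $\xi$ under $\tC^r\to P$, $(x_i)\mapsto\sum u_i\alpha(x_i)$, is algebraically equivalent to
$$2g\sum_iu_i^2\pr_i^*[\mathrm{pt}]+\sum_{i<j}u_iu_j\pr_{ij}^*(\Gamma_\iota-\Delta_{\tC}),$$
where $\Gamma_\iota$ is the graph of $\iota$. By the projection formula, $\xi\cdot(X_{u_1}*\cdots*X_{u_r})$ is a sum of terms of two kinds. In the first, one factor $X_{u_i}$ is replaced by the scalar $2gu_i^2$. In the second, a pair $X_{u_i}*X_{u_j}$ with $i<j$ is replaced by $u_iu_j(X_{u_i-u_j}-X_{u_i+u_j})$. Now expand by \eqref{E:Xu} and compare coefficients. The first operation replaces a factor $y_1$ by $2g$, and the second replaces a pair $y_\lambda*y_\mu$ by $-4\lambda\mu\,y_{\lambda+\mu-1}$.
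\end{proof}

\begin{defn}\label{def:I}
Let $I_g$ be the ideal generated by the polynomials $\D^\nu M$, where $\nu\geq0$ and where $M$ is a monomial whose degree $r$ and excess $\ell$ satisfy either $r+2\ell>g$, or $r+2\ell=g$ and $\ell>0$.
\end{defn}

By \eqref{E:triv} and Lemma~\ref{L:D}, every element of $I_g$ vanishes on the $y_\lambda$. In particular $I_g$, which is bigraded by degree and excess, contains no non-zero constant.

\subsection{Brill--Noether loci and their double covers}\label{ss:BN}
Fix $m\geq1$ and set
$$B:=\Pic^m(\tC)/P.$$
This is a torsor under an abelian variety of dimension $g+1$, and the norm $B\to\Pic^m(C)$ is an \'etale double cover. Its involution $\tau$ acts on every scheme obtained by base change from $\Pic^m(C)$. A minus sign will denote the part of a Chow group on which $\tau$ acts as $-1$. Since $\tau$ is a translation by a $2$-torsion point, \S\ref{ss:ab} gives
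\begin{equation}\label{E:minus}
\CH(B)^-=0.
\end{equation}

We recall the determinantal description of special divisors from \cite[Ch.~IV and VII]{ACGH}. Let $\mathcal L$ be a Poincar\'e bundle on $C\times\Pic^m(C)$, trivialized along a point of $C$, and let $\Gamma\subset C$ be a reduced divisor of large degree. Push forward $\mathcal L(\Gamma)\to\mathcal L(\Gamma)|_\Gamma$ to $\Pic^m(C)$ and pull back to $B$. The result is a map of vector bundles $E\to F$ which computes the cohomology of $\mathcal L$ after any base change. We have $\rk F-\rk E=g-m$, and $E^\vee\otimes F$ is ample. Put
$$w_i:=c_i(F-E)\in\CH^i(B),$$
with $w_i=0$ for $i<0$.

Let $S:=C^{(m)}\times_{\Pic^m(C)}B$, with projection $a:S\to B$. It is smooth of dimension $m$, and it is the zero scheme of the natural section of $F\otimes\mathcal O(1)$ on the bundle $\PP(E)$ of lines in $E$. This zero scheme has the expected dimension. Writing $h:=c_1(\mathcal O(1))|_S$, we therefore have
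\begin{equation}\label{E:push}
a_*(h^i)=w_{g-m+1+i}\qquad(i\geq0).
\end{equation}

Now fix $r\geq1$ and suppose that $k:=g-m+r\geq0$. Let $W\subseteq B$ be the locus where the kernel of $E\to F$ has dimension at least $r+1$. Let $G\to W$ be the projective scheme of $(r+1)$-dimensional subspaces of this kernel, with universal subbundle $U$. These are the double covers of $W^r_m(C)$ and $G^r_m(C)$. There are natural maps
$$G\stackrel{\psi}{\longleftarrow}\PP(U)\stackrel{\varphi}{\longrightarrow}S.$$

\begin{lem}\label{L:conn}
If $(r+1)(k+1)\leq g$, then $G$ is connected.
\end{lem}

\begin{proof}
Fulton and Lazarsfeld \cite[Theorem~1.1]{FL} proved that, on an irreducible projective variety, a degeneracy locus of a map $E\to F$ with $E^\vee\otimes F$ ample is connected whenever its expected dimension is positive. The expected dimension of $W\subseteq B$ is $g+1-(r+1)(k+1)$. So $W$ is connected. The map $G\to W$ is proper and surjective, and its fibres are Grassmannians.
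\end{proof}

\section{Anti-invariant cycles on symmetric products}

We keep the notation of \S\ref{ss:BN}. The Porteous class of $W^{r-1}_m(C)$, pulled back to $B$, is
$$\beta_{r,k}:=\det(w_{k+j-i})_{1\leq i,j\leq r}\in\CH^{rk}(B).$$

\subsection{Alternating cycles}
Let $Z:=S\times_B\cdots\times_BS$ be the fibre product of $r+1$ copies of $S$, numbered from $0$ to $r$. It may be singular and reducible. The group $\mathfrak S_{r+1}$ permutes the factors, and this action commutes with $\tau$. A class is \emph{alternating} if $\mathfrak S_{r+1}$ acts on it by the sign character. Let $Q$ be the fibre product over $G$ of $r+1$ copies of $\PP(U)$, with its maps
$$G\stackrel{p}{\longleftarrow}Q\stackrel{f}{\longrightarrow}Z.$$
On both $Z$ and $Q$ we write $h_i$ for the first Chern class of $\mathcal O(1)$ on the $i$-th factor. Put $V:=\det(h_i^j)_{0\leq i,j\leq r}$.

\begin{lem}\label{L:alt}
Every alternating class in $\CH_d(Z)^-$ has the form $f_*(V\cdot p^*z)$ with $z\in\CH_{d-r(r+1)/2}(G)^-$.
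\end{lem}

\begin{proof}
Let $K$ be a vector bundle of rank $e$ on a scheme $T$. By the projective bundle formula, the Chow group of the $(r+1)$-fold fibre power of $\PP(K)$ is isomorphic, as a representation of $\mathfrak S_{r+1}$, to
$$\CH(T)\otimes\langle1,h,\ldots,h^{e-1}\rangle^{\otimes(r+1)}.$$
Its alternating part is zero if $e\leq r$. If $e=r+1$, it consists of the products of $V$ with classes pulled back from $T$.

Stratify $B\setminus W$ by the dimension $e\leq r$ of the kernel of $E\to F$. Over each reduced stratum this kernel is a vector bundle, and $S$ is its projectivization. Passing to alternating parts is exact. The localization sequence therefore shows that $Z|_{B\setminus W}$ carries no non-zero alternating class, and hence that every alternating class on $Z$ comes from $Z|_W$.

In a vector space of dimension at least $r+1$, any $r+1$ lines lie in a subspace of dimension $r+1$. Thus the proper map $Q\to Z|_W$ is surjective, and so is the induced map on rational Chow groups. It commutes with $\mathfrak S_{r+1}$ and $\tau$, so an alternating anti-invariant class lifts to an alternating anti-invariant class on $Q$. The case $e=r+1$ above gives its shape. The dimension of $z$ follows, since $p$ has relative dimension $r(r+1)$ and $V$ has degree $r(r+1)/2$.
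\end{proof}

\subsection{The support theorem}

\begin{thm}\label{T:support}
For every $\gamma\in\CH_e(S)^-$ there is a class $z\in\CH_{e-r(k+1)}(G)^-$ such that
$$a^*\beta_{r,k}\cdot\gamma=\varphi_*\psi^*z\quad\text{in }\CH(S).$$
If $e=r(k+1)$ and $(r+1)(k+1)\leq g$, then $a^*\beta_{r,k}\cdot\gamma$ is algebraically trivial.
\end{thm}

\begin{proof}
The small diagonal $\delta:B\to B^{r+1}$ is a regular embedding of codimension $r(g+1)$. For $\gamma_0,\ldots,\gamma_r\in\CH(S)$, its refined Gysin map \cite[\S6.2]{Fu} defines
$$\gamma_0\boxtimes\cdots\boxtimes\gamma_r:=\delta^!(\gamma_0\times\cdots\times\gamma_r)\in\CH(Z).$$
This product is equivariant for $\mathfrak S_{r+1}$ and for $\tau$. Refined Gysin maps commute with Chern classes and with proper push-forward. In particular, for the projection $\pr_0:Z\to S$,
\begin{equation}\label{E:box}
\pr_{0*}(\gamma_0\boxtimes\cdots\boxtimes\gamma_r)=\gamma_0\cdot a^*(a_*\gamma_1\cdots a_*\gamma_r).
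\end{equation}

Take $\gamma_0=\gamma$ and $\gamma_i=h^{i-1}$ for $1\leq i\leq r$, and put
$$\omega:=\sum_{\sigma\in\mathfrak S_{r+1}}\sgn(\sigma)\,\gamma_{\sigma(0)}\boxtimes\cdots\boxtimes\gamma_{\sigma(r)},\qquad H:=\prod_{i=1}^rh_i^{i-1}.$$
We compute $\pr_{0*}(H\cdot\omega)$ in two ways.

First, apply \eqref{E:box} term by term. A term with $\sigma(0)\neq0$ has a factor $a_*(h^i\gamma)$, which lies in $\CH(B)^-$ and is zero by \eqref{E:minus}. By \eqref{E:push}, the remaining terms add up to $\gamma\cdot a^*\det(w_{g-m+i+j-1})_{1\leq i,j\leq r}$. Reversing the order of the rows gives
\begin{equation}\label{E:first}
\pr_{0*}(H\cdot\omega)=\pm\,a^*\beta_{r,k}\cdot\gamma.
\end{equation}

Second, $\omega$ is alternating and anti-invariant, and its dimension is
$$e+rm-\frac{r(r-1)}2-r(g+1)=e-r(k+1)+\frac{r(r+1)}2.$$
By Lemma~\ref{L:alt}, $\omega=f_*(V\cdot p^*z)$ with $z\in\CH_{e-r(k+1)}(G)^-$. The projection $Q\to\PP(U)$ to the $0$-th factor has fibres $(\PP^r)^r$. The polynomial $HV$ has degree $r^2$, so the only one of its monomials that survives push-forward along this projection is $h_1^r\cdots h_r^r$. That monomial has coefficient $\pm1$. Hence
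$$\pr_{0*}(H\cdot\omega)=\pm\,\varphi_*\psi^*z.$$
Comparison with \eqref{E:first} proves the first assertion.

Under the hypotheses of the second assertion, $z$ is a zero-cycle. It has degree zero because it is anti-invariant. By Lemma~\ref{L:conn} the projective scheme $G$ is connected, so $z$ is algebraically trivial. Flat pull-back and proper push-forward preserve algebraic equivalence.
\end{proof}

\section{Relations on Prym varieties}

In this section $m=2n$. An even divisor has a preferred lift to $S$, and we obtain a morphism
$$j:C^n\to S,\qquad(x_1,\ldots,x_n)\mapsto\Big(2\sum x_i,\ \Big[\sum\pi^*x_i\Big]\Big).$$
We will apply Theorem~\ref{T:support} to $(1-\tau_*)j_*[C^n]$.

\subsection{The Brill--Noether class on even divisors}
For a partition $\Pi$ of the set $\{1,\ldots,n\}$, let $\Delta_\Pi\subseteq C^n$ be the locus where the coordinates in each block agree. Let $\mathcal N\subseteq\CH(C^n)$ be spanned by the products of a class $\Delta_\Pi$ with one or more classes $\pr_i^*[x]$, $x\in C$. The product of $\Delta_\Pi$ with the diagonal divisor $\Delta_{il}$ merges the blocks of $i$ and $l$ when these are distinct. Otherwise it equals $-\Delta_\Pi\cdot\pr_i^*K_C\in\mathcal N$. Thus $\mathcal N$ and the $\Delta_\Pi$ span a subring of $\CH(C^n)$ in which $\mathcal N$ is an ideal. The sign $\equiv$ will denote congruence modulo $\mathcal N$. Put $\delta_i:=\sum_{l<i}\Delta_{li}$.

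The following use of Lagrange inversion is of a kind familiar from Chern classes of tautological bundles; compare \cite{Le}.

\begin{lem}\label{L:lagrange}
Let $f$ be a power series over a commutative $\Q$-algebra, with $f(0)=1$. Then
$$\prod_{i=1}^nf(\delta_i)\equiv\sum_\Pi\Big(\prod_{T\in\Pi}b_{|T|}\Big)\Delta_\Pi,\qquad\text{where}\quad b_\lambda=\frac{(\lambda-1)!}{\lambda}\,[v^{\lambda-1}]\,f(v)^\lambda.$$
\end{lem}

\begin{proof}
Let $\Pi$ have $\{n\}$ as a block. Modulo $\mathcal N$, the class $\delta_n^e\Delta_\Pi$ is a sum over all ways of merging $\{n\}$ with $e$ other blocks $T_1,\ldots,T_e$, each with coefficient $e!\,|T_1|\cdots|T_e|$. By induction on $n$, a formula of the stated shape holds, where $b_1=1$ and
$$b_n=\sum_{\{T_1,\ldots,T_e\}}e!\,f_e\prod_{i=1}^e|T_i|\,b_{|T_i|}.$$
Here $f=\sum f_ev^e$, and the sum is over the partitions of $\{1,\ldots,n-1\}$. This recursion says that the series $v(t)=\sum b_\lambda t^\lambda/(\lambda-1)!$ satisfies $v=tf(v)$. Lagrange inversion gives the value of $b_\lambda$.
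\end{proof}

\begin{prop}\label{P:class}
Suppose that $n=r(k+1)$. Then
$$(a\circ j)^*\beta_{r,k}\equiv(-2)^{rk}\sum_\Pi N(\lambda_1,\ldots,\lambda_r)\prod_{i=1}^r\frac{(\lambda_i-1)!}{\lambda_i}\;\Delta_\Pi,$$
where $\Pi$ runs over the partitions with $r$ blocks and $\lambda_1,\ldots,\lambda_r$ are the sizes of the blocks.
\end{prop}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_n$ be the tautological sections of $C\times C^n\to C^n$. The pull-back of $\mathcal L$ is $\mathcal O(2\sum\sigma_i)$, twisted by a line bundle on $C^n$ whose first Chern class is a combination of classes $\pr_i^*[x]$. This twist does not affect Chern classes modulo $\mathcal N$. Add the sections $\sigma_1,\sigma_1,\ldots,\sigma_n,\sigma_n$ one at a time. In $K$-theory, the derived direct image of $\mathcal O(2\sum\sigma_i)$ becomes a trivial class plus $2n$ line bundles, with first Chern classes $2\delta_i-\epsilon\pr_i^*K_C$ for $1\leq i\leq n$ and $\epsilon=1,2$. Therefore
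$$(a\circ j)^*\sum_ew_ez^e\equiv\prod_{i=1}^n(1+2z\delta_i)^{-2}.$$

Multiply these identities for $r$ variables $z=z_1,\ldots,z_r$. By the Cauchy and Jacobi--Trudi identities, the coefficient of the Schur polynomial $s_{(k^r)}(z_1,\ldots,z_r)$ on the left is $(a\circ j)^*\beta_{r,k}$. On the right, apply Lemma~\ref{L:lagrange} to $f(v)=\prod_{l=1}^r(1+2z_lv)^{-2}$. The coefficient $[v^{\lambda-1}]f(v)^\lambda$ is $(-2)^{\lambda-1}$ times the character of the $\mathrm{GL}_r$-module $\Sym^{\lambda-1}(\C^r\otimes\C^{2\lambda})$. The terms of degree $rk$ in the $z_l$ come from the partitions with $n-rk=r$ blocks. Finally, in a polynomial representation of degree $rk$, the multiplicity of $s_{(k^r)}=\det^k$ is the dimension of the space of $\mathrm{SL}_r$-invariants.
\end{proof}

\subsection{Transfer to the Prym variety}
Consider the maps
$$S\stackrel{q}{\longleftarrow}\tC^m\stackrel{u}{\longrightarrow}P,\qquad q(x_1,\ldots,x_m)=\Big(\sum\pi(x_i),\Big[\sum x_i\Big]\Big),\quad u(x_1,\ldots,x_m)=\sum\alpha(x_i).$$
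The map $q$ is finite and flat. Define
$$\Psi:\CH(C^n)\to\A(P),\qquad\Psi:=u_*q^*(1-\tau_*)j_*.$$

\begin{lem}\label{L:transfer}
The map $\Psi$ kills $\mathcal N$. If $\Pi$ has blocks of sizes $\lambda_1,\ldots,\lambda_r$, then the component of weight $m$ of $\Psi(\Delta_\Pi)$ is $m!\,(-4)^n\,y_{\lambda_1}*\cdots*y_{\lambda_r}$.
\end{lem}

\begin{proof}
Put $S':=C^m\times_{\Pic^m(C)}B$. Then $q$ is the composite of an \'etale map $q':\tC^m\to S'$ with the quotient map $S'\to S=S'/\mathfrak S_m$. Repeating each coordinate twice lifts $j$ to an embedding $j':C^n\to S'$. As $u$ is symmetric,
$$\Psi=m!\,u_*q'^*(1-\tau_*)j'_*.$$

The inverse image in $\tC^{2\lambda}$ of the small diagonal of $C^{2\lambda}$ is the disjoint union of the curves
$$L_\varepsilon=\{(\iota^{\varepsilon_1}x,\ldots,\iota^{\varepsilon_{2\lambda}}x):x\in\tC\},\qquad\varepsilon\in(\Z/2)^{2\lambda},$$
where $\varepsilon$ and $\varepsilon+(1,\ldots,1)$ give the same curve. Let $b(\varepsilon)$ be the number of zero entries of $\varepsilon$. The divisor $\sum\iota^{\varepsilon_i}x$ differs from $\lambda(x+\iota x)$ by $(b(\varepsilon)-\lambda)(x-\iota x)$, and translation by $x-\iota x$ induces $\tau$ on $B$. It follows that $q'^*(1-\tau_*)j'_*\Delta_\Pi$ is the exterior product, over the blocks of $\Pi$, of the cycles
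$$\frac12\sum_\varepsilon(-1)^{b(\varepsilon)-\lambda}[L_\varepsilon].$$
Multiplying $\Delta_\Pi$ by a class $\pr_i^*[x]$ replaces one of these factors by a zero-cycle. That zero-cycle has degree zero, because the signs add up to zero. Hence $\Psi(\mathcal N)=0$.

Since $u_*[L_\varepsilon]=X_{2b(\varepsilon)-2\lambda}$ in $\A(P)$, we also get $\Psi(\Delta_\Pi)=m!\,Z_{\lambda_1}*\cdots*Z_{\lambda_r}$, where
$$Z_\lambda=\frac12\sum_{b=0}^{2\lambda}(-1)^{b-\lambda}\binom{2\lambda}{b}X_{2b-2\lambda}.$$
A finite difference of order $2\lambda$ kills polynomials of smaller degree, and it takes the value $(2\lambda)!$ on $b^{2\lambda}$. By \eqref{E:Xu}, $Z_\lambda$ is thus the sum of $(-4)^\lambda y_\lambda$ and of classes of weight greater than $2\lambda$. As $\sum2\lambda_i=m$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rel}}
The hypothesis is that $g=2rk+r+k$. Take $n=r(k+1)$ and $m=2n$. Then $g-m+r=k$, as in \S\ref{ss:BN}, and
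$$g+1-(r+1)(k+1)=rk>0.$$
The cycle $\gamma=(1-\tau_*)j_*[C^n]$ is anti-invariant of dimension $r(k+1)$. The class $\beta_{r,k}$ is $\tau$-invariant, so
$$a^*\beta_{r,k}\cdot\gamma=(1-\tau_*)j_*(a\circ j)^*\beta_{r,k}.$$
This cycle is algebraically trivial by Theorem~\ref{T:support}. Hence $\Psi\big((a\circ j)^*\beta_{r,k}\big)=0$. Take the component of weight $m$ and use Proposition~\ref{P:class} and Lemma~\ref{L:transfer}. We obtain
$$\sum_\Pi N(\lambda_1,\ldots,\lambda_r)\prod_{i=1}^r\frac{(\lambda_i-1)!}{\lambda_i}\;y_{\lambda_1}*\cdots*y_{\lambda_r}=0.$$
There are $n!/\prod\lambda_i!$ ordered partitions with block sizes $\lambda_1,\ldots,\lambda_r$. The left-hand side is therefore $\frac{n!}{r!}R_{r,k}(y)$.\qed

\section{Applications}\label{S:app}

\subsection{The components of the Abel--Prym curve}
We first determine which variables lie in $I_g$.

\begin{prop}\label{P:pol}
Let $\ell\geq1$. Then $Y_{\ell+1}\in I_g$ if and only if $g\leq3\ell$.
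\end{prop}

\begin{proof}
Suppose that $g\leq3\ell$. We argue as in \cite{P}. The monomial $Y_2^\ell$ has degree and excess $\ell$, so $\D^{\ell-1}(Y_2^\ell)\in I_g$. The variable $Y_1$ never appears as $\D$ is iterated on this monomial, so at each step all coefficients have the same sign. The result is a non-zero multiple of $Y_{\ell+1}$.

Suppose that $g>3\ell$. Since $I_g$ contains no non-zero constant, its part of degree one and excess $\ell$ is spanned by the polynomials $\D^{r-1}M$, where $M$ is a monomial of excess $\ell$ and degree $r\geq g-2\ell$. We show by induction on $r$ that they all vanish. As $r>\ell$, we can write $M=Y_1M'$. The commutator
$$[\D,Y_1]=2g-4\sum_\lambda\lambda Y_\lambda\partial_\lambda$$
acts as $2g-4(\ell+e)$ on polynomials of degree $e$ and excess $\ell$. Moreover $\D^{r-1}M'=0$, since it has degree zero and positive excess. Hence
$$\D^{r-1}M=\sum_{e=1}^{r-1}\big(2g-4(\ell+e)\big)\,\D^{r-2}M'=2(r-1)(g-2\ell-r)\,\D^{r-2}M'.$$
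If $r=g-2\ell$, the coefficient is zero. If $r>g-2\ell$, then $\D^{r-2}M'=0$ by induction.
\end{proof}

\begin{thm}\label{T:van}
If $3s\geq2g-2$, then $X_{(s)}=0$ in $\A_1(P)$.
\end{thm}

\begin{proof}
We may assume that $s=2\ell$. Then $\ell\geq1$ and $g\leq3\ell+1$. If $g\leq3\ell$, apply Proposition~\ref{P:pol}. If $g=3\ell+1$, then $2g+1=3(2\ell+1)$, and Theorem~\ref{T:rel} applies to
$$R_{1,\ell}=\frac1{(\ell+1)^2}\binom{3\ell+1}{\ell}\,Y_{\ell+1}.\qedhere$$
\end{proof}

\subsection{Polishchuk's relations are not complete}

\begin{thm}\label{T:new}
We have $R_{1,k}\notin I_{3k+1}$ for all $k\geq1$, and $R_{2,2}\notin I_{12}$.
\end{thm}

Together with Theorem~\ref{T:rel}, this proves Theorem~\ref{T:incomplete}.

\begin{proof}
The first assertion follows from Proposition~\ref{P:pol}. For the second, write $\mathbb S_\mu$ for the Schur functor of a partition $\mu$. The Cauchy formula gives
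\begin{align*}
N(1,5)&=\dim\mathbb S_{(2,2)}\C^{10}=825,\\
N(2,4)&=4\dim\mathbb S_{(2,1)}\C^8=672,\\
N(3,3)&=(\dim\Sym^2\C^6)^2+(\dim{\textstyle\bigwedge^2}\C^6)^2=666.
\end{align*}
Hence
$$R_{2,2}=66\,Y_1Y_5+21\,Y_2Y_4+\tfrac{74}9\,Y_3^2.$$
On polynomials of degree $2$ and excess $4$, define a linear form $\Phi$ by
$$\Phi(Y_1Y_5)=0,\qquad\Phi(Y_2Y_4)=-1,\qquad\Phi(Y_3^2)=3.$$
Then $\Phi(R_{2,2})=11/3$, and it remains to see that $\Phi$ vanishes on the part of $I_{12}$ of degree $2$ and excess~$4$.

By Proposition~\ref{P:pol}, none of $Y_2,Y_3,Y_4$ lies in $I_{12}$, and $Y_1\notin I_{12}$ because $y_1\neq0$. So the generators of degree one contribute only multiples of $Y_1Y_5$. A generator of degree $2$ and excess $4$ has the form $\D^\nu M$ with $\nu\geq1$, because $2+2\cdot4<12$. It is thus a combination of the images under $\D$ of the four monomials of degree $3$ and excess $4$. For $g=12$ these images are
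\begin{align*}
\D(Y_1^2Y_5)&=4\,Y_1Y_5,&\D(Y_1Y_2Y_4)&=-32\,Y_1Y_5,\\
\D(Y_1Y_3^2)&=-36\,Y_1Y_5,&\D(Y_2^2Y_3)&=-48\,Y_2Y_4-16\,Y_3^2,
\end{align*}
and $\Phi$ kills all of them.
\end{proof}

\begin{ques}
Does $R_{r,k}$ lie outside $I_g$ for every factorization $2g+1=(2r+1)(2k+1)$? We have proved this only in the cases of Theorem~\ref{T:new}. It would give a negative answer to Question~\ref{Q:main} whenever the genus of $\tC$ is composite.
\end{ques}

\subsection{The tautological ring in small dimension}
Let $\zeta_i\in\A^i(P)_{(i-1)}$ be the Fourier transform of $X_{(i-1)}$, so that $\zeta_1$ is a non-zero multiple of $\xi$. By Arap \cite{Ar}, the tautological ring $\mathcal T(P)$ is generated under intersection by the $\zeta_i$ with $i$ odd. Theorem~\ref{T:van} shows that those with $3i\leq2g$ suffice.

\begin{cor}\label{C:low}
If $g\leq4$, or if $g\leq7$ and $\zeta_3=0$, then $\mathcal T(P)=\Q[\xi]/(\xi^{g+1})$. If $5\leq g\leq7$ and $\zeta_3\neq0$, then
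$$\mathcal T(P)=\Q[\xi,\zeta_3]\big/\big(\xi^{g+1},\ \xi^{g-3}\zeta_3,\ \zeta_3^2\big).$$
\end{cor}

By Fakhruddin's theorem \cite{Fa}, the second case occurs for a very general cover with $5\leq g\leq7$.

\begin{proof}
For $g\leq4$ only $\zeta_1$ is needed as a generator, and for $g\leq7$ only $\zeta_1$ and $\zeta_3$. This proves the first assertion.

Let $5\leq g\leq7$. The class $\xi^{g-3}\zeta_3$ is a zero-cycle of degree zero, so it vanishes. The class $\zeta_3^2$ is proportional to the Fourier transform of $y_2*y_2$, which vanishes for $g\leq6$ by \eqref{E:triv}. For $g=7$, the ideal $I_7$ contains
$$\D(Y_1Y_2^2)=-2\,Y_2^2-16\,Y_1Y_3,$$
and $y_3=0$ by Theorem~\ref{T:van}. So $y_2*y_2=0$ in this case too.

By K\"unnemann's hard Lefschetz theorem for the motive of an abelian variety \cite{Ku}, multiplication by $\xi^{g-4}$ is injective on $\A^3(P)_{(2)}$. If $\zeta_3\neq0$, the classes $\xi^i$ for $0\leq i\leq g$ and $\xi^i\zeta_3$ for $0\leq i\leq g-4$ are therefore non-zero. No two of them have the same codimension and level, so they are linearly independent.
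\end{proof}

\end{document}
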